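\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\proof{\noindent{\bf Proof}\hspace{2mm}}
\def\qed{\hfill$\Box$\medskip}
\def\g{\mathfrak g}
\def\Z{{\bf Z}}
\def\C{{\bf C}}
\def\CR{{\cal R}}
\def\CD{{\cal D}}
\def\CH{{\cal H}}
\def\Inv{{\rm Inv}}
\def\lev{{\rm lev}}
\def\ord{{\rm ord}}
\def\ve{\varepsilon}
\def\bn{{\bf n}}
\def\od#1{\langle #1\rangle}
\def\ev#1{\{#1\}}
\begin{document}

\begin{center}
{\LARGE A POSITIVE RULE FOR THE\\[2mm] FUSION COEFFICIENTS OF $G_2^{(1)}$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

{\it Fusion coefficients} appeared in the work of Gepner and Witten \cite{GW} on Wess--Zumino--Witten models and received a mathematical definition in \cite{TUY}. Let $\g$ be a simple Lie algebra. Take three dominant integral weights of its untwisted affine algebra, all of the same level $k$. Their fusion coefficient $N$ is the dimension of the space of conformal blocks on the projective line with three points labelled by these weights. If the classical parts $\lambda_1,\lambda_2,\lambda_3$ are fixed, then $N$ is a nondecreasing function of $k$, and for large $k$ it is the dimension of $(V(\lambda_1)\otimes V(\lambda_2)\otimes V(\lambda_3))^{\g}$. The levels at which it jumps, counted with multiplicity, are called the {\it threshold levels} \cite{CMW,KMSW}.

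The Verlinde formula \cite{V} and the Kac--Walton formula \cite{K,W} compute $N$ in every type, but both involve cancellation. For tensor product multiplicities there are rules without cancellation, due to Littelmann \cite{L} and to Berenstein and Zelevinsky \cite{BZ}. The polytopes of \cite{BZ} were recently written out for $G_2$ in \cite{MM}. It is a long-standing problem to find such rules at finite level.

The case of $\mathfrak{sl}_2$ is contained in \cite{GW}. In \cite{BMW}, B\'egin, Mathieu and Walton gave a closed formula for $\mathfrak{sl}_3$. Cummins, Mathieu and Walton \cite{CMW} proposed to describe fusion by finitely many {\it elementary couplings}, and in \cite{BCM} this method was worked out for $\mathfrak{sp}_4$ and $\mathfrak{sl}_4$. In type $A$, the relation to quantum cohomology gives a rule by puzzles \cite{BKPT}.

For $G_2$, the remaining algebra of rank two, presentations of the fusion ring were found by Douglas \cite{D} and by Andersen and Stroppel \cite{AS}. To our knowledge no positive formula for its structure constants has been given; the question is raised in \cite{Wu}. In this paper we give such a formula for all weights and all levels. It counts the integer solutions of explicit linear inequalities and parity conditions, and it is symmetric in the three weights. It also gives all threshold levels and a complete list of elementary couplings.

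The proof has three steps.
\begin{enumerate}
\item In \S\ref{sec:lead} we filter the ring of invariants of three representations by the level, as in \cite{RW,Ma}. The leading term of an invariant is a covariant of a binary cubic. We divide this covariant by the leading term of the invariant $3$-form on the $7$-dimensional module as often as possible, and then restrict it to a plane. The result is a Laurent polynomial in two variables. Its exponents lie in a polygon with sides parallel to the roots of $G_2$, and it vanishes to a prescribed order at the identity of the torus. This bounds $N$ from above.
\item In \S\ref{sec:basis} we construct a basis of these Laurent polynomials which is compatible with all the polygons at once. It is modelled on the bracelet basis of the once-punctured torus \cite{MSW,MQ}, and its compatibility is of the kind called valuative independence in \cite{CMMM}. We prove what we need directly.
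\item In \S\ref{sec:lift} we show that every one of these Laurent polynomials comes from a conformal block, so that the bound is exact. Two differential operators, attached to the orthogonal simple roots $\alpha_0$ and $\alpha_2$, reduce this to seven small cases.
\end{enumerate}
The only fact about conformal blocks that we use is Theorem \ref{thm:depth}. The method is special to $G_2$, and we make no claim about other types. The rule at level $2$ is tabulated in the appendix.

\section{Results}

Let $\Lambda_0,\Lambda_1,\Lambda_2$ be the fundamental weights of $G_2^{(1)}$, of levels $1,2,1$. For $i\in\{1,2,3\}$ we write $i',i''$ for the two indices which follow $i$ cyclically. A {\it degree} is a triple $L$ of integral weights
\[
c_i\Lambda_0+b_i\Lambda_1+a_i\Lambda_2\qquad(i=1,2,3)
\]
of the same level $k=c_i+2b_i+a_i$. It is {\it dominant} if all $a_i,b_i,c_i\geq0$, and then $N(L)$ denotes its fusion coefficient. We put
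\[
r=k-b_1-b_2-b_3,\qquad \sigma=(\Lambda_0,\Lambda_0,\Lambda_0),\qquad \zeta=(\Lambda_2,\Lambda_2,\Lambda_2).
\]
Since $k=\sum c_i+\sum a_i-2r$, a degree is determined by $c=(c_i)$, $a=(a_i)$ and $r$.

Let $M$ be the lattice generated by $\ve_1,\ve_2,\ve_3$ with the relation $\sum\ve_i=0$. Put $\beta_i=\ve_{i'}-\ve_{i''}$. The vectors $\pm\ve_i,\pm\beta_i$ form a root system of type $G_2$. For $v=\sum v_i\ve_i$ we put
\[
\xi_i(v)=v_{i'}-v_{i''},\qquad \eta_i(v)=v_{i'}+v_{i''}-2v_i .
\]
The group algebra $\C[M]$, with basis $t^v$, is the ring of functions on a torus. Let $\ord$ be the order of vanishing at the identity of this torus, and let $\iota$ be the involution $t^v\mapsto t^{-v}$.

\begin{definition}\rm
For a degree $L$, let $\CH(L)$ be the space of $\Phi\in\C[M]$ such that
\begin{enumerate}
\item[(H1)] every exponent $v$ of $\Phi$ lies in $\sum a_i\ve_i+2M$ and satisfies
\[
|\xi_i(v)|\leq c_{i'}+c_{i''},\qquad |\eta_i(v)|\leq a_{i'}+a_{i''}\qquad(i=1,2,3);
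\]
\item[(H2)] $\ord\,\Phi\geq r$ and $\iota\Phi=(-1)^r\Phi$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:main}
For every dominant degree $L$,
\[
N(L)=\sum_{l=0}^{\min c_i}\ \sum_{m=0}^{\min a_i}\dim\CH(L-l\sigma-m\zeta).
\]
\end{proposition}

\begin{theorem}\label{thm:main}
Let $L$ be dominant. Then $N(L)$ is the number of tuples $(l,m,x_1,x_2,x_3,y_1,y_2,y_3)$ of nonnegative integers such that, for $i=1,2,3$,
\begin{enumerate}
\item[\rm(R1)] $l\leq c_i$ and $m\leq a_i$;
\item[\rm(R2)] $2l+x_{i'}+x_{i''}+2y_i+y_{i'}+y_{i''}\leq c_{i'}+c_{i''}$;
\item[\rm(R3)] $2m+2x_i+x_{i'}+x_{i''}+3y_{i'}+3y_{i''}\leq a_{i'}+a_{i''}$;
\item[\rm(R4)] the parity of $x_i+y_i+a_i$ does not depend on $i$;
\end{enumerate}
and such that, with $\Sigma=\sum_i(x_i+y_i)$ and $\rho=r-l-m$, one of the following holds:
\begin{enumerate}
\item[\rm(R5a)] $\Sigma=\rho$, and the nonzero variables among the $x$'s and $y$'s lie in $\{x_1,x_2,x_3\}$, or in $\{x_{i'},x_{i''},y_i\}$ for some $i$;
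\item[\rm(R5b)] $\Sigma>\rho$, the nonzero variables among the $x$'s and $y$'s lie in $\{x_i,y_j\}$ for some $i\neq j$, and $\rho$ is even if $\Sigma=0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:threshold}
Fix dominant classical weights, and let $k\geq\max(2b_i+a_i)$. The multiplicity of $k$ as a threshold level is the number of the above tuples with $l=0$. The sum of these numbers over all such $k$ is the tensor product multiplicity.
\end{corollary}

\begin{corollary}\label{cor:gen}
The algebra of three-point conformal blocks of $G_2^{(1)}$ is generated by two elements of degrees $\sigma$ and $\zeta$, together with one element for each monomial in the list {\rm(\ref{eq:list})}. All generators have level at most $9$, and $N(L)\neq0$ if and only if $L$ is a sum of their degrees.
\end{corollary}

We do not claim that this set of generators is minimal.

\begin{example}\rm
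Take $b=(1,1,0)$ and $a=(1,1,3)$, so that the modules have dimensions $64,64,77$. For $k=3$ the only solution is $m=1$ (we name only the nonzero variables). For $k=4$ the solutions are $l=m=1$, then $x_1=2$, and $x_2=2$. There is no solution with $l=0$ for $k>4$. So the tensor product multiplicity is $3$, and the threshold levels are $3,4,4$.
\end{example}

\section{Preliminaries}

\subsection{The Lie algebra $G_2$}

From now on $\g$ is of type $G_2$, with group $G$ and maximal unipotent subgroup $U$. The simple root $\alpha_1$ is long and $\alpha_2$ is short. The highest root $\theta$ is the fundamental weight $\omega_1$, and $\dim V(\omega_2)=7$. For a degree $L$ we put
\[
\lambda_i=b_i\omega_1+a_i\omega_2,\qquad n_i=\langle\lambda_i,\theta^\vee\rangle=2b_i+a_i=k-c_i .
\]

Let $(e,h,f)$ be the $\mathfrak{sl}_2$-triple of $\theta$ and $\mathfrak s$ its span. The eigenvalues of ${\rm ad}\,h$ give a grading $\g=\g_{-2}\oplus\cdots\oplus\g_2$. The subalgebra $\mathfrak n=\g_{-1}\oplus\g_{-2}$ is a Heisenberg algebra with centre $\g_{-2}=\C f$.

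The root $\alpha_2$ gives a subgroup $SL(W)$, $\dim W=2$, which centralizes $\mathfrak s$. Let $p_0\in W$ be a highest weight vector, and normalize the invariant form on $W$ by $[p_0,f_{\alpha_2}p_0]=1$. We identify $\g_{-1}$ with $S^3W$ so that $f_{\alpha_1}=p_0^3$. For $\lambda=b\omega_1+a\omega_2$, we identify the top eigenspace of $h$ in $V(\lambda)$ with $S^aW$, so that the highest weight vector is $v_\lambda=p_0^a$. Conjugating the relations for $v_\lambda$ by $SL(W)$, we obtain
\begin{equation}\label{eq:serre}
e\cdot p^a=0,\qquad (p^3)^{b+1}\cdot p^a=0\qquad(p\in W).
\end{equation}
Since $V(\lambda)=U(\mathfrak n)S^aW$, the vectors $\exp(F)p^a$ with $F\in\g_{-1}$ and $p\in W$ span $V(\lambda)$ modulo $fV(\lambda)$.

\subsection{The ring of invariants}

Let $\Inv(\lambda_1,\lambda_2,\lambda_3)$ be the space of invariant trilinear forms on the three modules $V(\lambda_i)$. It is zero by convention if some $\lambda_i$ is not dominant. We regard $\varphi\in\Inv$ as the function
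\[
\varphi(g_1,g_2,g_3)=\varphi(g_1v_{\lambda_1},g_2v_{\lambda_2},g_3v_{\lambda_3})
\]
on $(G/U)^3$. The sum of all the spaces $\Inv$ is then the ring $\C[(G/U)^3]^G$. Let $\kappa_{ij}$ be the Killing form on the $i$-th and $j$-th factors; for instance $\kappa_{12}\in\Inv(\theta,\theta,0)$.

\begin{lemma}\label{lem:prime}
$\kappa_{ij}$ is a prime element of $\C[(G/U)^3]$.
\end{lemma}
\proof
The ring is factorial, because $G$ is simply connected. The prime factors of $\kappa_{12}$ are eigenvectors for $G$ and for the three maximal tori acting on the right, since these groups are connected. So they lie in spaces $\Inv(\mu,\mu,0)$, where the $\mu$ are nonzero dominant weights with sum $\theta$. As $\theta$ is fundamental, there is only one factor.
\qed

\subsection{The level of an invariant}

For $0\neq\varphi\in\Inv(\lambda_1,\lambda_2,\lambda_3)$, let $\lev\,\varphi$ be the largest value of $j_1+j_2+j_3$ such that $\varphi$ is nonzero on $K_1\otimes K_2\otimes K_3$ for some irreducible $\mathfrak s$-submodules $K_i\subset V(\lambda_i)$ of spins $j_i$. We put $\lev\,0=-\infty$ and
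\[
\CR(L)=\{\varphi\in\Inv(\lambda_1,\lambda_2,\lambda_3)\mid\lev\,\varphi\leq k\}.
\]

\begin{theorem}[{\cite{GW,TUY}; see \cite[\S4]{B}}]\label{thm:depth}
If $L$ is dominant, the space of conformal blocks of degree $L$ is $\CR(L)$. In particular $N(L)=\dim\CR(L)$.
\end{theorem}

Let $u_i\in K_i$ be highest weight vectors for $\mathfrak s$. The description of the invariants of $\mathfrak{sl}_2$ gives
\begin{equation}\label{eq:3j}
\varphi\bigl(\exp(s_1f)u_1,\exp(s_2f)u_2,\exp(s_3f)u_3\bigr)
=\gamma\prod_{i}(s_{i'}-s_{i''})^{j_{i'}+j_{i''}-j_i}.
\end{equation}
Here $\gamma\neq0$ exactly when $\varphi$ is nonzero on $K_1\otimes K_2\otimes K_3$, and then the exponents are nonnegative integers with sum $j_1+j_2+j_3$. Replacing $u_i$ by $fu_i$ differentiates (\ref{eq:3j}) in $s_i$.

We fix distinct numbers $z_1,z_2,z_3$ and put $Z=\sum z_if^{(i)}$, where $f^{(i)}$ acts on the $i$-th factor.

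\begin{lemma}\label{lem:level}
Let $\varphi\neq0$ and $k=\lev\,\varphi$.
\begin{enumerate}
\item[\rm(1)] $k$ is the largest total degree in $s_1,s_2,s_3$ of the polynomials\\ $\varphi(\exp(s_1f)g_1,\exp(s_2f)g_2,\exp(s_3f)g_3)$, $g_i\in G$.
\item[\rm(2)] $\varphi Z^k\neq0$, and $\varphi Z^kf^{(i)}=0$ for every $i$.
\item[\rm(3)] $k\geq n_i$ for every $i$.
\end{enumerate}
\end{lemma}
\proof
The vectors $gv_{\lambda_i}$ span $V(\lambda_i)$, and so do the vectors $f^nu$ with $u$ a highest weight vector for $\mathfrak s$. Hence (1) and (2) follow from (\ref{eq:3j}). The map from $V(\lambda_1)$ to $(V(\lambda_2)\otimes V(\lambda_3))^*$ given by $\varphi$ is injective. So $\varphi$ is nonzero on some $K_1\otimes K_2\otimes K_3$ in which $K_1$ is generated by $v_{\lambda_1}$. Then $j_1+j_2+j_3\geq2j_1=n_1$, which proves (3).
\qed

By (1), $\CR=\bigoplus_L\CR(L)$ is a graded domain. This is the algebra of conformal blocks. By (3), $\CR(L)=0$ unless $L$ is dominant. Let $I\in\CR(\sigma)$ be the constant function $1$. Multiplication by $I$ is the inclusion $\CR(L-\sigma)\subset\CR(L)$.

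\section{Leading terms of conformal blocks}\label{sec:lead}

\subsection{Covariants of a binary cubic}

For a degree $L$ we put
\[
d=n_1+n_2+n_3-2k=a_1+a_2+a_3-2r.
\]
Let $\CD(L)$ be the space of $SL(W)$-invariant polynomials $Q(F;p)$, where $F\in S^3W$ and $p=(p_1,p_2,p_3)\in W^3$, such that
\begin{enumerate}
\item[(D1)] $Q$ is homogeneous of degree $d$ in $F$ and of degree $a_i$ in $p_i$;
\item[(D2)] $Q(F+sp_i^3;p)$ has degree at most $b_i$ in $s$, for each $i$.
\end{enumerate}
This space is zero if $d<0$ or if some $a_i<0$.

\begin{proposition}\label{prop:cubic}
Let $\varphi\in\CR(L)$ and $\psi=\varphi Z^k/k!$. There is a unique $\varphi^\natural\in\CD(L)$ such that, for all $F_i\in\g_{-1}$,
\[
\psi\bigl(\exp(F_1)p_1^{a_1},\exp(F_2)p_2^{a_2},\exp(F_3)p_3^{a_3}\bigr)
=\varphi^\natural\Bigl(\sum_i(z_{i'}-z_{i''})F_i\,;\,p\Bigr).
\]
The map $\varphi\mapsto\varphi^\natural$ is multiplicative, and its kernel on $\CR(L)$ is $\CR(L-\sigma)$.
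\end{proposition}
\proof
By Lemma \ref{lem:level}, $\psi f^{(i)}=0$ for each $i$. The diagonal actions of $\mathfrak n$ and $SL(W)$ commute with $Z$, so they preserve $\psi$.

Let $E\in\g_{-1}$, and write $E=[E',f]$ with $E'\in\g_1$. The commutator of the diagonal action of $E'$ with $Z$ is $\sum z_iE^{(i)}$, which commutes with $Z$. From $\varphi E'=0$ and $\varphi Z^{k+1}=0$ we get $\psi\sum z_iE^{(i)}=0$.

Since $\mathfrak n$ is abelian modulo its centre $\C f$, the left hand side of the formula is therefore unchanged under $F_i\mapsto F_i+E_1+z_iE_2$ for any $E_1,E_2\in\g_{-1}$. These translations form the kernel of $(F_i)\mapsto\sum(z_{i'}-z_{i''})F_i$. This defines $\varphi^\natural$.

The form $\psi$ is supported in $h$-weight $2k$, which gives (D1). For (D2), we add a multiple of $p_i^3$ to $F_i$ and use (\ref{eq:serre}), again modulo $f$.

The value $\psi(g_1,g_2,g_3)$ is the coefficient of $s^k$ in $\varphi((\exp(sz_if)g_i)_i)$, a polynomial of degree at most $k$. This gives multiplicativity. Finally, $\varphi^\natural=0$ if and only if $\psi=0$, by the spanning statement after (\ref{eq:serre}). By Lemma \ref{lem:level}(2) this means $\lev\,\varphi<k$.
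\qed

In particular, every nonzero invariant satisfies $2\,\lev\,\varphi\leq n_1+n_2+n_3$. So the invariant $3$-form on $V(\omega_2)$ has level $1$, and it defines an element $J\in\CR(\zeta)$. The module $S^3W$ occurs once in $W^{\otimes3}$. Hence we can normalize $J$ so that $J^\natural=D$, where $D$ is linear in $F$ and
\[
D(q^3;p)=[q,p_1][q,p_2][q,p_3]\qquad(q\in W).
\]

\subsection{Passage to Laurent polynomials}

Fix $p$ with $p_1+p_2+p_3=0$ and $[p_1,p_2]=1$. This normalization is cyclically symmetric. The cubes $p_i^3$ form a basis of the plane $D(\,\cdot\,;p)=0$. For $Q\in\CD(L)$ we put
\[
g_Q(u_1,u_2,u_3)=Q\Bigl(\sum u_ip_i^3\,;\,p\Bigr).
\]
This is a form of degree $d$, and its degree in $u_i$ is at most $b_i$.

For $v\in M$ we write $\od v=t^v-t^{-v}$ and $\ev v=t^v+t^{-v}$. Define
\begin{equation}\label{eq:pi}
\pi(Q)=g_Q\bigl(\od{\ve_1}^{-2},\od{\ve_2}^{-2},\od{\ve_3}^{-2}\bigr)\prod_i\od{\ve_i}^{\nu_i},
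\qquad \nu_i=a_{i'}+a_{i''}-r.
\end{equation}
We note that
\begin{equation}\label{eq:nu}
2\nu_3=d+a_1+a_2-a_3,\qquad \nu_1+\nu_2=d+a_3 .
\end{equation}

\begin{proposition}\label{prop:pi}
The map $\pi$ is multiplicative and sends $\CD(L)$ into $\CH(L)$. Its kernel on $\CD(L)$ is $D\cdot\CD(L-\zeta)$.
\end{proposition}
\proof
Multiplicativity holds because $\nu_i$ is linear in $L$.

{\it The kernel.} Put $t_i=t^{\ve_i}$. For large $t_1,t_2$, the three arguments of $g_Q$ in (\ref{eq:pi}) are asymptotic to $t_1^{-2}$, $t_2^{-2}$, $(t_1t_2)^{-2}$. Distinct monomials of degree $d$ thus have distinct leading terms, and $\pi(Q)=0$ if and only if $g_Q=0$.

Any three pairwise independent vectors are carried by $SL(W)$ to multiples of our $p_1,p_2,p_3$. So $g_Q=0$ if and only if $Q$ vanishes on a nonempty open subset of the hypersurface $D=0$. The polynomial $D$ is irreducible, since it is linear in $F$ and vanishes identically in $F$ only when some $p_i=0$. Hence $g_Q=0$ if and only if $D$ divides $Q$. The quotient lies in $\CD(L-\zeta)$, because $D$ is constant in the direction $p_i^3$.

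{\it Regularity.} For $x\neq0$ let $\tau\in SL(W)$ be given by $\tau p_1=x^{-1}p_1$ and $\tau p_3=xp_3$. Then $\tau p_2=-x^{-1}(p_1+x^2p_3)$. For $F=\sum u_ip_i^3$ we get
\[
g_Q(u)=x^{a_3-a_1-a_2}\,Q(\tau F;\,p_1,-p_1-x^2p_3,\,p_3),
\]
\[
\tau F=x^3(u_3-u_2)p_3^3-3xu_2\,p_3^2p_1-3x^{-1}u_2\,p_3p_1^2+x^{-3}(u_1-u_2)p_1^3 .
\]
Substitute $u_i=\od{\ve_i}^{-2}$ and $x^2=\od{\ve_3}$, and approach a general point of a component of the curve $\od{\ve_3}=0$. Then $u_3=x^{-4}$ and $u_2=O(1)$. Also $u_1-u_2=O(x^2)$, because $\od{\ve_1}^2-\od{\ve_2}^2=-\od{\ve_3}\od{\beta_3}$. Therefore $\tau F=O(x^{-1})$, and (\ref{eq:nu}) gives $g_Q(u)=O(\od{\ve_3}^{-\nu_3})$. By cyclic symmetry $\pi(Q)$ has no poles on the torus, so it lies in $\C[M]$.

{\it Condition} (H2). We have $\ord\,\pi(Q)\geq-2d+\sum\nu_i=r$. Each $\od{\ve_i}$ changes sign under $\iota$, and $\sum\nu_i\equiv r\pmod2$.

{\it Condition} (H1). Since $\od{\ve_i}\in t^{\ve_i}\C[2M]$, the exponents of $\pi(Q)$ are congruent to $\sum\nu_i\ve_i=-\sum a_i\ve_i$ modulo $2M$.

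For a linear form $\gamma$, let $\deg_\gamma\Phi$ be the maximum of $\gamma$ on the exponents of $\Phi$. Its negative extends to a valuation of the field of fractions, and $\deg_\gamma\od v=|\gamma(v)|$ for $v\neq0$. On $\ve_1,\ve_2,\ve_3$, the values of $|\xi_3|$ are $1,1,0$ and those of $|\eta_3|$ are $1,1,2$. Using $\deg_{u_3}g_Q\leq b_3$ and (\ref{eq:nu}), we find
\begin{align*}
\deg_{\xi_3}\pi(Q)&\leq-2(d-b_3)+\nu_1+\nu_2=n_3-d=c_1+c_2,\\
\deg_{\eta_3}\pi(Q)&\leq-2d+\nu_1+\nu_2+2\nu_3=a_1+a_2 .
\end{align*}
The other bounds follow from cyclic symmetry and from $\iota$.
\qed

We thus have a homomorphism of graded rings
\[
\Psi:\CR\longrightarrow\CH=\bigoplus_L\CH(L),\qquad\Psi(\varphi)=\pi(\varphi^\natural).
\]
Iterating Proposition \ref{prop:pi}, we obtain for dominant $L$
\begin{equation}\label{eq:upper}
\dim\CR(L)/\CR(L-\sigma)\leq\dim\CD(L)\leq\sum_{m=0}^{\min a_i}\dim\CH(L-m\zeta).
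\end{equation}

\section{The structure of $\CH$}\label{sec:basis}

\subsection{Preparation}

In this subsection and the next, $r$ is a fixed integer. We consider functions $\bn$ with finite support from the primitive vectors of $M$, taken up to sign, to $\Z_{\geq0}$.

\begin{definition}\rm
We call $\bn$ an {\it $r$-system} in the following three cases, and define $\Theta_\bn\in\C[M]$ up to sign.
\begin{enumerate}
\item $r\geq1$, any two distinct vectors of the support form a basis of $M$, and $\sum\bn(u)=r$. Then $\Theta_\bn=\prod\od u^{\bn(u)}$.
\item $r\geq1$, the support is one vector $u$, and $\bn(u)>r$. Then $\Theta_\bn=\od u^r\ev{(\bn(u)-r)u}$.
\item $r\leq0$, the support has at most one vector, and $\bn\neq0$ if $r$ is odd. Then $\Theta_\bn=t^v+(-1)^rt^{-v}$, where $v=\sum\bn(u)u$.
\end{enumerate}
\end{definition}
Each $\Theta_\bn$ satisfies (H2). Its exponents lie in $\sum\bn(u)u+2M$, and
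\begin{equation}\label{eq:width}
\deg_\gamma\Theta_\bn=\sum\bn(u)\,|\gamma(u)|
\end{equation}
for every real linear form $\gamma$.

\begin{lemma}\label{lem:cone}
Let $r\geq1$. Let $u,v$ be a basis of $M$, let $C$ be the cone they span, and put $w=u+v$.
\begin{enumerate}
\item[\rm(1)] An $r$-system supported in $C$ is supported in ${\rm cone}(u,w)$ or in ${\rm cone}(w,v)$, or else its support contains $u$ and $v$ and lies in $\{u,v,w\}$.
\item[\rm(2)] The map $\bn\mapsto\sum_{u'\in C}\bn(u')u'$ is a bijection from the $r$-systems supported in $C$ onto $\{xu+yv\mid x,y\in\Z_{\geq0},\ x+y\geq r\}$.
\end{enumerate}
\end{lemma}
\proof
(1) If the support lies in neither subcone, it contains vectors $\mu u+\nu w$ and $\mu'v+\nu'w$ with $\mu,\mu'\geq1$ and $\nu,\nu'\geq0$. Their determinant $\mu\mu'+\mu\nu'+\nu\mu'$ must be $1$, so they are $u$ and $v$. The only vector of $C$ which forms a basis with both is $w$.

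(2) The image lies in the given set, since $\sum\bn(u')\geq r$. We show by induction on $x+y$, for all bases at once, that $xu+yv$ has exactly one preimage. This is clear if $xy=0$. Let $x,y>0$.

A preimage of the last kind in (1) has the values $r-y$, $r-x$, $x+y-r$ at $u,v,w$. So it exists exactly when $x<r$ and $y<r$. Next, $xu+yv=(x-y)u+yw$. By induction, a preimage in ${\rm cone}(u,w)$ exists exactly when $x\geq y$ and $x\geq r$, and it is then unique. Likewise for ${\rm cone}(w,v)$, with $x$ and $y$ exchanged. If $x=y\geq r$, these two preimages are the same system, supported on $w$.
\qed

\subsection{A basis compatible with all polygons}

\begin{lemma}\label{lem:indep}
The $\Theta_\bn$ are linearly independent. If $\Phi$ is a linear combination of them with nonzero coefficients, then $\deg_\gamma\Phi=\max\deg_\gamma\Theta_\bn$ for every real linear form $\gamma$.
\end{lemma}
\proof
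First suppose that $\gamma$ is injective on $M$, and represent each primitive vector by the one with $\gamma>0$. The top exponent of $\Theta_\bn$ is then $\sum\bn(u)u$. We claim that these exponents are distinct. For $r\leq0$ this is clear. For $r\geq1$ it follows from Lemma \ref{lem:cone}(2), once we know that any finite set of vectors with $\gamma>0$ lies in the cone of a basis $u,v$ with $\gamma(u),\gamma(v)>0$.

Start with any such basis, and repeatedly replace the vector with the larger value of $\gamma$ by the difference of the two. The cone grows at each step. The coordinates $(x,y)$ of a given vector become $(x,x+y)$ or $(x+y,y)$. So $|x|+|y|$ decreases as long as the coordinates keep opposite signs. Eventually they do not, and then both are nonnegative, because $\gamma>0$ on the vector. This proves the claim.

Both assertions follow for injective $\gamma$. Such forms are dense, and both sides of the equality are continuous in $\gamma$.
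\qed

Let $E_r$ be the space of Laurent polynomials whose four components, one for each class in $M/2M$, all satisfy (H2). Put $C_i={\rm cone}(\ve_{i'},-\ve_{i''})$. The six cones $\pm C_i$ cover the plane.

\begin{lemma}\label{lem:span}
The $\Theta_\bn$ span $E_r$. For $r\geq1$, every $r$-system is supported in $\{\ve_1,\ve_2,\ve_3\}$ or in some $C_i$.
\end{lemma}
\proof
The case $r\leq0$ is clear. Let $r\geq1$. For large $n$, let $P_n$ be the hexagon with vertices $\pm n\ve_i$. It contains $3n(n+1)+1$ lattice points. So the Laurent polynomials with exponents in $P_n$ and $\iota\Phi=(-1)^r\Phi$ form a space of dimension $3n(n+1)/2$ if $r$ is odd, and one more if $r$ is even.

In exponential coordinates, the Taylor series of such a $\Phi$ has only terms of degree congruent to $r$ modulo $2$. Hence vanishing to order $r$ imposes $(r-1)+(r-3)+\cdots=\lfloor r^2/4\rfloor$ conditions on each of the four components. They are independent for large $n$, since every jet is the jet of a Laurent polynomial in any given class. So the part of $E_r$ with exponents in $P_n$ has dimension
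\[
\tfrac32n(n+1)+1-r^2 .
\]

There are $(r+1)(r+2)/2$ systems supported in $\{\ve_1,\ve_2,\ve_3\}$ with sum $r$. By Lemma \ref{lem:cone}(2), for each $j>r$ there are $3j$ further systems supported in some $C_i$ with $x+y=j$. The hexagon $P_n$ is a ball for a norm which equals $x+y$ on each $C_i$. By the triangle inequality, all these $\Theta_\bn$ with $j\leq n$ have their exponents in $P_n$. Their number is
\[
\tfrac12(r+1)(r+2)+\tfrac32\bigl(n(n+1)-r(r+1)\bigr)=\tfrac32n(n+1)+1-r^2 .
\]
So they form a basis of this part of $E_r$. Letting $n$ grow, we get the first assertion. By Lemma \ref{lem:indep} there is no other system.
\qed

By a {\it sector} we mean one of the twelve cones spanned by two adjacent roots $\pm\ve_i$ and $\pm\beta_j$, where $i\neq j$. These two roots form a basis of $M$. The kernels of the $\xi_i$ and $\eta_i$ are root lines, so $|\xi_i|$ and $|\eta_i|$ are linear on each sector.

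\begin{proposition}\label{prop:count}
The space $\CH(L)$ has as a basis the $\Theta_\bn$ which satisfy {\rm(H1)}. Their number is the number of tuples with $l=m=0$ satisfying {\rm(R2)--(R4)} and one of {\rm(R5a), (R5b)}.
\end{proposition}
\proof
The first assertion follows from Lemmas \ref{lem:indep} and \ref{lem:span}.

Let $r\geq1$. By Lemmas \ref{lem:span} and \ref{lem:cone}(1), each system is of exactly one of two kinds.
\begin{enumerate}
\item[(a)] It has sum $r$, and is supported in $\{\ve_1,\ve_2,\ve_3\}$ or in some $\{\ve_{i'},\ve_{i''},\beta_i\}$. We put $x_i=\bn(\ve_i)$ and $y_i=\bn(\beta_i)$.
\item[(b)] It is supported in a sector, and the coordinates of $\sum\bn(u)u$ with respect to the two roots $\pm\ve_i,\pm\beta_j$ of the sector have sum greater than $r$. We call these coordinates $x_i,y_j$, and put the other variables equal to $0$.
\end{enumerate}
By Lemma \ref{lem:cone}(2), this is a bijection onto the tuples satisfying (R5a) or (R5b). For $r\leq0$ we get such a bijection by taking the coordinates of $\sum\bn(u)u$ in a sector which contains it.

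By (\ref{eq:width}) and linearity on sectors,
\[
\deg_\gamma\Theta_\bn=\sum_i\bigl(x_i|\gamma(\ve_i)|+y_i|\gamma(\beta_i)|\bigr)\qquad(\gamma=\xi_j,\ \eta_j).
\]
So the inequalities in (H1) become (R2) and (R3). Since $\beta_i\equiv\ve_i$ modulo $2M$, the congruence in (H1) becomes (R4).
\qed

\subsection{Generators of $\CH$}

The following table defines nineteen homogeneous elements of $\CH$. The labels are listed in the order $i,i',i''$.
\[
\begin{array}{c|c|c|c|c|c|c}
 &\Phi&c&b&a&r&k\\ \hline
S_i&1&(-1,1,1)&(1,0,0)&(0,0,0)&0&1\\
T_i&1&(0,0,0)&(1,0,0)&(-1,1,1)&0&1\\
\Delta&1&(0,0,0)&(2,2,2)&(0,0,0)&-2&4\\
A_i&\od{\ve_i}&(1,0,0)&(0,0,0)&(0,1,1)&1&1\\
B_i&\ev{\ve_i}&(1,0,0)&(1,1,1)&(0,1,1)&0&3\\
X_i&\od{\beta_i}&(0,1,1)&(0,1,1)&(3,0,0)&1&3\\
Y_i&\ev{\beta_i}&(0,1,1)&(1,2,2)&(3,0,0)&0&5
\end{array}
\]
In the last four rows the six bounds in (H1) are attained. Multiplication by $S_i$ raises the bound for $\xi_i$ by $2$, and multiplication by $T_i$ raises the bound for $\eta_i$ by $2$. Multiplication by $\Delta$ lowers $r$ by $2$. In each case the other bounds and $r$ are unchanged.

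\begin{lemma}\label{lem:gen}
These elements generate $\CH$.
\end{lemma}
\proof
Let $v=x\ve+y\beta$ lie in the sector spanned by the roots $\ve$ and $\beta$. Then
\[
t^{\pm v}=2^{-x-y}(\ev\ve\pm\od\ve)^x(\ev\beta\pm\od\beta)^y .
\]
So $\ev v$ is a combination of products of $x$ factors from $\ev\ve,\od\ve$ and $y$ factors from $\ev\beta,\od\beta$, with an even number of factors of the form $\od{\ }$. The same holds for $\od v$, with an odd number.

It follows that each basis element $\Theta_\bn$ of $\CH(L)$ is, as a Laurent polynomial, a combination of monomials in the $A_i,B_i,X_i,Y_i$. Each of these monomials has the same class modulo $2M$ and the same six degrees $\deg_{\xi_i},\deg_{\eta_i}$ as $\Theta_\bn$. Its value of $r$ exceeds that of $L$ by a nonnegative even number.

On the class $\sum a_j\ve_j+2M$ we have $\xi_i\equiv c_{i'}+c_{i''}$ and $\eta_i\equiv a_{i'}+a_{i''}$ modulo $2$. So the bounds of $L$ exceed those of the monomial by nonnegative even numbers. The six bounds and $r$ determine the degree. Hence multiplication by suitable powers of $S_i,T_i,\Delta$ brings each monomial to degree $L$.
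\qed

\section{Exactness of the bound}\label{sec:lift}

We say that a homogeneous element of $\CH$ {\it lifts} if it lies in the image of $\Psi$. Products of elements which lift also lift. The elements $S_i$ and $T_i$ do not lift, since their degrees are not dominant.

\subsection{Operators attached to $\alpha_0$ and $\alpha_2$}

\begin{lemma}\label{lem:op}
Suppose that $\Phi\in\CH(L)$ lifts. If $a_i>0$, then $T_i\Phi$ lifts. If $c_i>0$, then $S_i\Phi$ lifts.
\end{lemma}
\proof
By cyclic symmetry we may take $i=1$. Let $\Phi=\Psi(\varphi)$ with $\varphi\in\CR(L)$.

{\it The case of $T_1$.} Let $\partial$ be the derivation given by the right action of $f_{\alpha_2}$ on $g_1$, and put
\[
\varphi'=a_1\,\varphi\,\partial J-J\,\partial\varphi .
\]
The vector $a_1v_{\lambda_1}\otimes f_{\alpha_2}v_{\omega_2}-f_{\alpha_2}v_{\lambda_1}\otimes v_{\omega_2}$ is a highest weight vector. So $\varphi'$ is an invariant of weight $(\lambda_1+\omega_2-\alpha_2,\lambda_2+\omega_2,\lambda_3+\omega_2)$. Right and left translations commute, so $\lev\,\varphi'\leq k+1$ by Lemma \ref{lem:level}(1). Thus $\varphi'\in\CR(L+\deg T_1)$.

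Taking leading coefficients, we get
\[
\varphi'^\natural=a_1\,\varphi^\natural\,\partial_qD-D\,\partial_q\varphi^\natural .
\]
Here $\partial_q$ differentiates in $p_1$ in any direction $q$ with $[p_1,q]=1$. At the normalized $p$ we take $q=p_2$. On the plane $F=\sum u_jp_j^3$ we have $D=0$ and
\[
\partial_qD=D(F;p_2,p_2,p_3)=-u_1 .
\]
Adding $\deg T_1$ to $L$ raises $(\nu_1,\nu_2,\nu_3)$ by $(2,0,0)$. By (\ref{eq:pi}), $\Psi(\varphi')=-a_1T_1\Phi$.

{\it The case of $S_1$.} Put
\[
\varphi'(g_1,g_2,g_3)=\varphi\bigl(g_1v_{\lambda_1},\,({\rm Ad}(g_1)e)\,g_2v_{\lambda_2},\,g_3v_{\lambda_3}\bigr).
\]
This is an invariant of weight $(\lambda_1+\theta,\lambda_2,\lambda_3)$. We compute its level by Lemma \ref{lem:level}(1). By density it is enough to take $g_1\in\exp(\mathfrak n)SL(W)$. By invariance under $\exp(\mathfrak n)$, which commutes with $f$, we may take $g_1\in SL(W)$ and replace $(s_1,s_2,s_3)$ by $(0,s_2-s_1,s_3-s_1)$. Then ${\rm Ad}(g_1)e=e$. So we must compare the polynomials
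\begin{align*}
P&=\varphi\bigl(p_1^{a_1},\ \exp(s_2f)v_2,\ \exp(s_3f)v_3\bigr),\\
P'&=\varphi\bigl(p_1^{a_1},\ e\exp(s_2f)v_2,\ \exp(s_3f)v_3\bigr).
\end{align*}
The vector $p_1^{a_1}$ is a highest weight vector for $\mathfrak s$, of spin $j_1=n_1/2$. Suppose that $v_2,v_3$ are also highest weight vectors, of spins $j_2,j_3$. Then $P'=(2j_2s_2-s_2^2\,\partial/\partial s_2)P$, and (\ref{eq:3j}) gives
\[
P'=-(j_2+j_3-j_1)\,\frac{s_2s_3}{s_2-s_3}\,P .
\]
Applying $f$ to $v_2$ or $v_3$ differentiates both $P$ and $P'$, and so lowers their degrees. Hence $\deg P'\leq k+1$ for all $v_2,v_3$. Only highest weight components with $j_1+j_2+j_3=k$ contribute to the parts of $P$ and $P'$ of degrees $k$ and $k+1$. For these components, $j_2+j_3-j_1=k-n_1=c_1$.

Thus $\varphi'\in\CR(L+\deg S_1)$. Evaluating the top parts at $s_j=z_j-z_1$, we see that $\varphi'^\natural$ is $c_1\varphi^\natural$ times a nonzero constant. The $\nu_j$ are unchanged, so $\Psi(\varphi')$ is a nonzero multiple of $S_1\Phi$.
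\qed

\subsection{Seven initial cases}

\begin{lemma}\label{lem:initial}
The elements $A_i$, $S_{i'}S_{i''}$, $T_{i'}T_{i''}$, $X_i$, $B_i$, $Y_i$ and $\Delta$ lift.
\end{lemma}
\proof
Let $i=3$, and let $L$ be the degree of one of these elements. Condition (H1) allows only the exponent $0$ or one pair of opposite roots, so $\dim\CH(L)=1$. Moreover some $c_j$ and some $a_j$ vanish, so $\CR(L-\sigma)=0$ and $\CD(L-\zeta)=0$. By Propositions \ref{prop:cubic} and \ref{prop:pi}, $\Psi$ is injective on $\CR(L)$. It therefore suffices to show that $\CR(L)\neq0$.

By Proposition \ref{prop:cubic}, the codimension of $\CR(L)$ in $\Inv(\lambda_1,\lambda_2,\lambda_3)$ is at most $\sum_{j\geq1}\dim\CD(L+j\sigma)$. The elements of $\CD(L+j\sigma)$ have degree $d-2j$ in $F$. The last column below lists all covariants, up to scalars, with these degrees in $F$ and degrees $a$ in $p$.
\[
\begin{array}{c|c|c|c|c}
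&(\lambda_1,\lambda_2,\lambda_3)&k&d&\mbox{covariants}\\ \hline
A_3&(\omega_2,\omega_2,0)&1&0&\mbox{none}\\
S_1S_2&(\theta,\theta,0)&2&0&\mbox{none}\\
T_1T_2&(\theta,\theta,2\omega_2)&2&2&\mbox{none}\\
X_3&(\theta,\theta,3\omega_2)&3&1&\mbox{none}\\
B_3&(\theta+\omega_2,\theta+\omega_2,\theta)&3&2&[p_1,p_2]\\
Y_3&(2\theta,2\theta,\theta+3\omega_2)&5&3&D(F;p_3,p_3,p_3)\\
\Delta&(2\theta,2\theta,2\theta)&4&4&1
\end{array}
\]
In the last row we use that a binary cubic has no invariant of degree $2$.

In the first four rows we thus have $\CR(L)=\Inv$. This space is nonzero, because $V(\omega_2)$ is self-dual and
\[
\g\otimes\g=V(0)\oplus\g\oplus V(2\omega_2)\oplus V(3\omega_2)\oplus V(2\theta).
\]

In the last three rows it is enough to find two linearly independent invariants. Choose nonzero elements
\[
\varphi_1\in\Inv(\omega_2,\omega_2,0),\quad
\varphi_2\in\Inv(\theta,\theta,\theta),\quad
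\varphi_3\in\Inv(\theta,\theta,3\omega_2),
\]
\[
\varphi_4\in\Inv(\omega_2,\omega_2,\theta),\quad
\varphi_5\in\Inv(2\theta,\theta,3\omega_2).
\]
For $\varphi_4$ we take the action of $\g$ on $V(\omega_2)$. For $\varphi_5$ we take a lift of $S_1X_3$, which exists by the fourth row and Lemma \ref{lem:op}. For $B_3$, $Y_3$, $\Delta$ we use respectively the pairs
\[
\varphi_1\varphi_2,\ \ \kappa_{12}\varphi_4;\qquad
\varphi_2\varphi_3,\ \ \kappa_{23}\varphi_5;\qquad
\varphi_2^2,\ \ \kappa_{12}\kappa_{13}\kappa_{23}.
\]
Now $\kappa_{12}$ does not divide $\varphi_1$, and $\kappa_{23}$ does not divide $\varphi_3$, since the quotients would have non-dominant weights. Neither divides $\varphi_2$, since $\Inv(0,0,\theta)=\Inv(\theta,0,0)=0$. By Lemma \ref{lem:prime}, each pair is linearly independent.
\qed

\subsection{Proof of the results}

Consider the following monomials, where $i$ and $j$ run over $\{1,2,3\}$ and $P$ runs over the twelve elements in the last four rows of the table in \S5.3:
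\begin{equation}\label{eq:list}
\begin{array}{l}
S_{i'}S_{i''},\quad S_1S_2S_3,\quad T_{i'}T_{i''},\quad T_1T_2T_3,\quad\Delta,\\[1mm]
P\,S_i^\mu\,T_j^\nu\qquad\bigl(0\leq\mu\leq c_i(P),\ \ 0\leq\nu\leq a_j(P)\bigr).
\end{array}
\end{equation}
They have level at most $5+1+3=9$. All of them lift, by Lemmas \ref{lem:initial} and \ref{lem:op}. Here we use that $c_3(S_1S_2)=a_3(T_1T_2)=2$, that $S_i$ does not change $a$, and that $T_j$ does not change $c$.

\begin{proposition}\label{prop:surj}
If $L$ is dominant, $\CH(L)$ is spanned by products of the monomials {\rm(\ref{eq:list})}. In particular $\Psi:\CR(L)\to\CH(L)$ is surjective.
\end{proposition}
\proof
By Lemma \ref{lem:gen}, it suffices to factor a monomial of degree $L$ in the nineteen generators. Let $\Pi$ be the product of its factors other than the $S_i$ and $T_i$, and let $S_1^{\mu_1}S_2^{\mu_2}S_3^{\mu_3}$ be its part in the $S_i$.

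If the $\mu_i$ satisfy the triangle inequalities, this part is a product of factors $S_{i'}S_{i''}$ and at most one factor $S_1S_2S_3$. Otherwise we may assume that $\mu=\mu_1-\mu_2-\mu_3>0$. The part then equals $(S_1S_2)^{\mu_2}(S_1S_3)^{\mu_3}S_1^\mu$. Since $c_1(L)=c_1(\Pi)-\mu\geq0$, we can distribute $S_1^\mu$ among the factors $P$ of $\Pi$, giving at most $c_1(P)$ copies to each.

The part in the $T_i$ is treated in the same way, with $a$ in place of $c$.
\qed

\noindent{\bf Proof of Proposition \ref{prop:main}}\hspace{2mm}
For $0\leq m\leq\min a_i$ the degree $L-m\zeta$ is dominant. By Proposition \ref{prop:surj} we can lift a basis of $\CH(L-m\zeta)$ to elements $\varphi\in\CR(L-m\zeta)$. The products $J^m\varphi$ lie in $\CR(L)$ and have leading terms $D^m\varphi^\natural$.

These leading terms, for all $m$ together, are linearly independent. Indeed, in a nontrivial relation we divide by the smallest power of $D$ which occurs and apply $\pi$, obtaining a nontrivial relation among the basis elements. Hence equality holds in (\ref{eq:upper}):
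\begin{equation}\label{eq:exact}
\dim\CR(L)/\CR(L-\sigma)=\sum_{m=0}^{\min a_i}\dim\CH(L-m\zeta).
\end{equation}
We add these equalities for the degrees $L-l\sigma$ with $0\leq l\leq\min c_i$. Since $\CR(L-l\sigma)=0$ for larger $l$, Theorem \ref{thm:depth} gives the result.
\qed

\noindent{\bf Proof of Theorem \ref{thm:main}}\hspace{2mm}
Passing from $L$ to $L-l\sigma-m\zeta$ replaces $c_i$, $a_i$, $r$ by $c_i-l$, $a_i-m$, $r-l-m$. The theorem follows from Propositions \ref{prop:main} and \ref{prop:count}.
\qed

\noindent{\bf Proof of Corollaries \ref{cor:threshold} and \ref{cor:gen}}\hspace{2mm}
The first corollary is (\ref{eq:exact}) combined with Proposition \ref{prop:count}.

By the proof of Proposition \ref{prop:main}, $\CR(L)$ has a basis of products $I^lJ^m\varphi$, where $\varphi$ runs over any lifts of any basis of $\CH(L-l\sigma-m\zeta)$. By Proposition \ref{prop:surj}, we may take each $\varphi$ to be a product of fixed lifts of the monomials (\ref{eq:list}). So these lifts, together with $I$ and $J$, generate $\CR$. The criterion for $N(L)\neq0$ follows because $\CR$ is a domain.
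\qed

\section*{The fusion rule of level 2}

We denote the weights $2\Lambda_0$, $\Lambda_0+\Lambda_2$, $\Lambda_1$, $2\Lambda_2$ by the dimensions $1,7,14,27$ of their classical parts. Up to permutation, the triples with nonzero fusion coefficient are listed below. Each has exactly one solution in Theorem \ref{thm:main}, and we name its nonzero variables.
\[
\begin{array}{c|c||c|c}
\mbox{triple}&\mbox{solution}&\mbox{triple}&\mbox{solution}\\ \hline
(1,1,1)&l=2&(7,7,27)&x_1=x_2=1\\
(1,7,7)&l=x_1=1&(7,14,27)&x_1=1\\
(1,14,14)&\mbox{all zero}&(7,27,27)&m=x_1=1\\
(1,27,27)&x_1=2&(14,14,27)&\mbox{all zero}\\
(7,7,7)&l=m=1&(27,27,27)&m=2\\
(7,7,14)&x_3=1&&
\end{array}
\]

\begin{thebibliography}{99}
\bibitem{AS} H.~H.~Andersen and C.~Stroppel, Fusion rings for quantum groups, Algebr. Represent. Theory 17 (2014).
\bibitem{B} A.~Beauville, Conformal blocks, fusion rules and the Verlinde formula, Israel Math. Conf. Proc. 9 (1996); alg-geom/9405001.
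\bibitem{BCM} L.~B\'egin, C.~Cummins and P.~Mathieu, Generating-function method for fusion rules, J. Math. Phys. 41 (2000); math-ph/0005002.
\bibitem{BMW} L.~B\'egin, P.~Mathieu and M.~A.~Walton, $\widehat{su}(3)_k$ fusion coefficients, Modern Phys. Lett. A 7 (1992).
\bibitem{BZ} A.~Berenstein and A.~Zelevinsky, Tensor product multiplicities, canonical bases and totally positive varieties, Invent. Math. 143 (2001).
\bibitem{BKPT} A.~S.~Buch, A.~Kresch, K.~Purbhoo and H.~Tamvakis, The puzzle conjecture for the cohomology of two-step flag manifolds, J. Algebraic Combin. 44 (2016).
\bibitem{CMMM} M.-W.~Cheung, T.~Magee, T.~Mandel and G.~Muller, Valuative independence and cluster theta reciprocity, arXiv:2505.09585.
\bibitem{CMW} C.~J.~Cummins, P.~Mathieu and M.~A.~Walton, Generating functions for WZNW fusion rules, Phys. Lett. B 254 (1991).
\bibitem{D} C.~L.~Douglas, On the structure of the fusion ideal, Comm. Math. Phys. 290 (2009).
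\bibitem{GW} D.~Gepner and E.~Witten, String theory on group manifolds, Nuclear Phys. B 278 (1986).
\bibitem{K} V.~G.~Kac, Infinite dimensional Lie algebras, 3rd ed., Cambridge University Press, 1990.
\bibitem{KMSW} A.~N.~Kirillov, P.~Mathieu, D.~S\'en\'echal and M.~A.~Walton, Can fusion coefficients be calculated from the depth rule?, Nuclear Phys. B 391 (1993).
\bibitem{L} P.~Littelmann, A Littlewood--Richardson rule for symmetrizable Kac--Moody algebras, Invent. Math. 116 (1994).
\bibitem{MM} T.~Magnuson and T.~McAllister, Berenstein--Zelevinsky polytopes for type $G_2$, arXiv:2610.42038.
\bibitem{MQ} T.~Mandel and F.~Qin, Bracelets bases are theta bases, arXiv:2301.11101.
\bibitem{Ma} C.~Manon, The algebra of $SL_3(\C)$ conformal blocks, Transform. Groups 18 (2013).
\bibitem{MSW} G.~Musiker, R.~Schiffler and L.~Williams, Bases for cluster algebras from surfaces, Compos. Math. 149 (2013).
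\bibitem{RW} J.~Rasmussen and M.~A.~Walton, Purely affine elementary $su(N)$ fusions, hep-th/0110223.
\bibitem{TUY} A.~Tsuchiya, K.~Ueno and Y.~Yamada, Conformal field theory on universal family of stable curves with gauge symmetries, Adv. Stud. Pure Math. 19 (1989).
\bibitem{V} E.~Verlinde, Fusion rules and modular transformations in 2D conformal field theory, Nuclear Phys. B 300 (1988).
\bibitem{W} M.~A.~Walton, Fusion rules in Wess--Zumino--Witten models, Nuclear Phys. B 340 (1990).
\bibitem{Wu} J.~Wu, Nonvanishing fusion rules for the Lie algebra $\g_2$, poster, Fordham University, 2013.
\end{thebibliography}
\end{document}
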